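\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbf P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Sharp bounds for arbitrary projective varieties]{Sharp bounds on the
number of rational points of reducible projective varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve Couvreur's bound on the number of rational points of a projective
variety over $\F_q$ whose components have arbitrary dimensions and degrees.
The new bound answers his question on non equidimensional varieties, with no
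additional hypothesis. We show that it is sharp and, for small total degree,
we describe the varieties attaining it. We also prove that, for every degree,
the largest number of rational points of an equidimensional variety is attained
by a union of linear varieties. This gives the exact maximum for curves of any
degree in any projective space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi_j$ be the number of points of $\P^j(\F_q)$, with $\pi_j=0$ for $j<0$.
By a theorem of Serre \cite{Serre} and S{\o}rensen \cite{Sorensen}, a
hypersurface of degree $\delta$ in $\P^n$ has at most
$\delta q^{n-1}+\pi_{n-2}$ rational points. Ghorpade and Lachaud
\cite[Conjecture 12.2]{GL} proposed an extension to higher codimension.
Couvreur \cite[Theorem 3.1]{Couvreur} proved it in a more general form: if the
irreducible components of $X\subsetneq\P^n$ have dimensions $d_i$ and degrees
$\delta_i$, and if $D=\max d_i$, then
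\begin{equation}\label{eq:old}
|X(\F_q)|\leq \sum_i\delta_i(\pi_{d_i}-\pi_{2d_i-n})+\pi_{2D-n}.
\end{equation}

Finer estimates are available for special classes of varieties. Thas
\cite{Thas} and Homma and Kim \cite{HK1,HK2} bound the number of points of a
hypersurface in terms of the linear varieties that it contains. More recently,
Lin \cite{Lin} found the sharp bound for complete intersections of two
hypersurfaces of the same degree, smaller than $q$, and Liu \cite{Liu} counted
the points of equidimensional varieties with multiplicities. For arbitrary
varieties, (\ref{eq:old}) is the best bound that we know of in the literature.

Its optimality is in doubt for two reasons. The first concerns non
equidimensional varieties. Couvreur noticed that, for a union of linear
varieties, $\pi_{2d_i-n}$ can be replaced by $\pi_{d_i+D-n}$, and asked whether
this is always possible \cite[Question 1]{Couvreur}. The second concerns large
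degrees. In pure dimension $d<n/2$, the bound is attained by disjoint unions of
linear varieties, and these may cease to exist before the bound reaches $\pi_n$.

This article addresses both points. We answer Couvreur's question
affirmatively for all $q$ and all $X$ (Theorem~\ref{thm:main}). The resulting
bound is attained for any prescribed total degrees in each dimension whose sum
is at most $q^{n-D}+1$. If $D=n-1$, it is attained whenever it does not exceed
$\pi_n$. When the total degree is at most $q^{n-D}$, we determine all the cases
of equality (Theorem~\ref{thm:equality}). We then prove that, in the
equidimensional case and for every degree, no variety has more points than the
best union of linear varieties (Theorem~\ref{thm:linear}).

The proof of the bound starts from a double counting of points and hyperplanes,
as in \cite{Serre,Couvreur}. We apply it to the complement of a maximal
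rational linear subvariety of a largest component, a device used for
hypersurfaces in \cite{Thas,HK2}. The estimate so obtained is then averaged
with the trivial bound $\pi_n$. The other two theorems require a lower bound on
the number of points lost by a nonlinear component. We get it from the lines
joining a point to its Frobenius image. For Theorem~\ref{thm:linear}, we
combine this with a version of the Drake--Freeman inequality \cite{DF} for
linear varieties which are allowed to meet.

\section{Notation and definitions}

\subsection{Varieties and flats}
Let $K$ be an algebraic closure of $\F_q$. A \emph{variety} is a Zariski closed
subset of $\P^n=\P^n(K)$ with its reduced structure. It is assumed to be
defined over $\F_q$ only when we say so. Irreducible components are taken over
$K$. A variety which is irreducible over $\F_q$ splits over $K$ into conjugate
components of equal dimension, whose degrees add up to its degree. Our bounds
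are linear in the degrees, so they read the same with either notion of
component.

A \emph{flat} is a linear variety defined over $\F_q$, and a \emph{$d$--flat}
is a flat of dimension $d$. The empty set is a flat of dimension $-1$ and
codimension $n+1$. For a point or a vector $x$, we write $x^{(q)}$ for the
result of raising its coordinates to the $q$--th power.

\subsection{Rational points and weights}
For $Z\subseteq\P^n$, put $N(Z)=|Z\cap\P^n(\F_q)|$. For $j,d\geq0$, put
\begin{equation}\label{eq:w}
w_j(d)=\pi_d-\pi_{d-j}=\frac{q^{d+1}}{q-1}\left(1-q^{-\min(j,\,d+1)}\right).
\end{equation}
This is a nondecreasing function of $j$. Moreover,
\begin{equation}\label{eq:step}
\pi_{j-1}\,w_{j-1}(d-1)\leq\pi_{j-2}\,w_j(d)\qquad(j\geq2,\ d\geq1).
\end{equation}
Indeed, if $j\leq d+1$, both sides equal $q^{d-j+1}\pi_{j-1}\pi_{j-2}$. If
$j>d+1$, the inequality reads $\pi_{j-1}/\pi_{j-2}\leq\pi_d/\pi_{d-1}$, and
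$\pi_i/\pi_{i-1}=q+1/\pi_{i-1}$ decreases with $i$.

\subsection{The defect}
The \emph{defect} of an equidimensional variety $X$ of dimension $d$ and degree
$\delta$ is
$$\lambda(X)=\delta\pi_d-N(X),$$
and $\lambda(\emptyset)=0$. If $X$ and $X'$ have the same pure dimension and no
common component, then $\lambda(X\cup X')\geq\lambda(X)+\lambda(X')$.

\section{The complement of a flat}

\begin{thm}\label{thm:flat}
Let $Y\subseteq\P^n$ be an irreducible variety of dimension $d$ and degree
$\delta$, and let $C$ be a flat of codimension $j$ in $\P^n$.
\begin{enumerate}[\rm(i)]
\item We have $N(Y\setminus C)\leq\delta\,w_j(d)$.
\item If $C$ is maximal for inclusion among the flats contained in $Y$, then
$N(Y\setminus C)\leq(\delta-1)\,w_j(d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both assertions are clear if $Y\subseteq C$, so assume $Y\nsubseteq C$. Then
$j\geq1$. If $d=0$, then $Y$ is a point and $w_j(0)=1$, which gives (i). In
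(ii), this point is not rational, by the maximality of $C$. This settles the
case $d=0$, hence the case $n=0$. We now assume $d\geq1$ and argue by induction
on $n$.

If $Y$ lies in a rational hyperplane $H$, we apply the induction hypothesis in
$H$ to the flat $C\cap H$, whose codimension in $H$ is at most $j$.

Otherwise, by B\'ezout's theorem \cite[Theorems I.7.2 and I.7.7]{H}, for every
rational hyperplane $H$ the set $Y\cap H$ is nonempty, its components have
dimension $d-1$, and their degrees add up to at most $\delta$.

Suppose that $j=1$. Case (ii) does not occur, since $C\subsetneq Y$ would make
$Y=\P^n$ a flat. For (i), choose a pencil of rational hyperplanes having $C$ as
a member. Its $q$ other members $H$ cover the rational points outside $C$. By
induction, each of them satisfies $N((Y\cap H)\setminus C)\leq\delta q^{d-1}$.
Hence $N(Y\setminus C)\leq\delta q^d=\delta w_1(d)$.

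Suppose that $j\geq2$. Put $\delta'=\delta$ in case (i) and $\delta'=\delta-1$
in case (ii). Let $H$ be a rational hyperplane containing $C$. In case (ii),
$C$ lies in some component of $Y\cap H$, and it is a maximal flat of that
component. We apply (ii) inductively to that component and (i) to all the
others. In both cases we obtain
$$N((Y\cap H)\setminus C)\leq\delta'\,w_{j-1}(d-1).$$
There are $\pi_{j-1}$ such hyperplanes, and a rational point outside $C$ lies
on exactly $\pi_{j-2}$ of them. Thus
$\pi_{j-2}N(Y\setminus C)\leq\delta'\pi_{j-1}w_{j-1}(d-1)$, and (\ref{eq:step})
finishes the proof.
\end{proof}

\begin{rem}
The cases $j=1$ and $j=n+1$ of (i) are the classical bounds $\delta q^d$ and
$\delta\pi_d$; see \cite{LR}. In particular, defects are nonnegative. For a
hypersurface and a flat of largest possible dimension, (ii) is due to Homma and
Kim \cite[Theorem 3.2]{HK2}.
\end{rem}

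\section{The general case}

\begin{thm}\label{thm:main}
Let $X\subsetneq\P^n$ be a nonempty variety whose irreducible components
$X_1,\ldots,X_k$ have dimensions $D=d_1\geq\cdots\geq d_k$ and degrees
$\delta_1,\ldots,\delta_k$. Then
\begin{equation}\label{eq:main}
N(X)\leq\sum_{i=1}^k\delta_i(\pi_{d_i}-\pi_{d_i+D-n})+\pi_{2D-n}.
\end{equation}
If equality holds and $N(X)<\pi_n$, then every component of dimension $D$ is a
flat.
\end{thm}

\begin{rem}
The gain over (\ref{eq:old}) is $\sum_i\delta_i(\pi_{d_i+D-n}-\pi_{2d_i-n})$.
It is positive exactly when some component satisfies $n-D\leq d_i<D$.
\end{rem}

The next statement extends Serre's description \cite{Serre} of the extremal
hypersurfaces of degree at most $q$.

\begin{thm}\label{thm:equality}
In Theorem~\ref{thm:main}, suppose that $X$ is defined over $\F_q$ and that
$\sum_i\delta_i\leq q^{n-D}$. Then (\ref{eq:main}) is an equality if and only
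if all the $X_i$ are flats and
$$\dim(X_i\cap X_1)=\max(d_i+D-n,-1)\quad(i\geq2),\qquad
X_i\cap X_l\subseteq X_1\quad(i\neq l).$$
\end{thm}

\begin{rem}
If $X$ is equidimensional, any component can serve as $X_1$. The conditions
then say that all the pairwise intersections are one and the same flat, of
dimension $\max(2D-n,-1)$. So, in this range, the \emph{flowers} and
\emph{partial spreads} of \cite[\S5.1]{Couvreur} are the only extremal
varieties. Some restriction on the degree is necessary: the smooth surface
$x_0^qx_1-x_0x_1^q+x_2^qx_3-x_2x_3^q=0$ in $\P^3$ has degree $q+1$ and attains
(\ref{eq:main}).
\end{rem}

For $0\leq d<n$, let $M_q(n,d,\delta)$ be the largest number of rational points
of a variety in $\P^n$ which is defined over $\F_q$, of pure dimension $d$ and
of degree at most $\delta$.

\begin{thm}\label{thm:linear}
For all $q$, $n$, $d$ and $\delta$, the maximum $M_q(n,d,\delta)$ is attained
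by a union of at most $\delta$ flats of dimension $d$.
\end{thm}

\begin{cor}\label{cor:exact}
Let $r$ be the remainder of $n+1$ modulo $d+1$, and let
$m=\lfloor\pi_n/\pi_d\rfloor$. Then
$$
M_q(n,d,\delta)=
\begin{cases}
\min\{\pi_n,\ \delta\pi_d\}&\text{if } r=0,\\
\min\{\pi_n,\ \delta\pi_d,\ \delta q^d+(m+1-q)\pi_{d-1}\}&\text{if } r=1.
\end{cases}
$$
\end{cor}

This covers curves in every projective space. For instance, the maximum for
curves in $\P^4$ is $\min\{\pi_4,\ \delta(q+1),\ \delta q+q^3+1\}$, whereas
(\ref{eq:old}) gives $\delta(q+1)$.

Theorems~\ref{thm:main} and~\ref{thm:equality} are proved in
Section~\ref{sec:proof}. Theorem~\ref{thm:linear} and its corollary are proved
in Section~\ref{sec:optimal}. From now on we write $c=n-D$.

\section{The proof of the bound and of the equality case}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\delta_1'=\delta_1-1$ and $\delta_i'=\delta_i$ for $i\geq2$. The right
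hand side of (\ref{eq:main}) equals $\pi_D+\sum_i\delta_i'w_c(d_i)$. With
$h=\pi_n-N(X)$, we must therefore prove that
\begin{equation}\label{eq:goal}
h\geq w_c(n)-\sum_i\delta_i'\,w_c(d_i).
\end{equation}

Let $C$ be a maximal flat of $X_1$, possibly empty. Its codimension $j$ in
$\P^n$ satisfies $c\leq j\leq n+1$. There are $w_j(n)$ rational points outside
$C$. Apply Theorem~\ref{thm:flat}(ii) to $X_1$ and Theorem~\ref{thm:flat}(i) to
the other components. This gives
\begin{equation}\label{eq:levelj}
h\geq w_j(n)-\sum_i\delta_i'\,w_j(d_i).
\end{equation}

Set $\theta=(1-q^{-c})/(1-q^{-j})$, so that $0<\theta\leq1$. By (\ref{eq:w}),
$$\theta\,w_j(n)=w_c(n)\qquad\text{and}\qquad
\theta\,w_j(d)\leq w_c(d)\quad\text{for all } d\geq0.$$
For the inequality, note that $w_j(d)=w_c(d)$ if $d+1\leq c$. If $d+1>c$, use
$w_j(d)\leq q^{d+1}(1-q^{-j})/(q-1)$. Since $h\geq0$, multiplying
(\ref{eq:levelj}) by $\theta$ yields
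$$h\geq\theta h\geq w_c(n)-\sum_i\delta_i'\,w_c(d_i),$$
which is (\ref{eq:goal}). If equality holds and $h>0$, then $\theta=1$. Hence
$j=c$ and $X_1=C$. Any component of dimension $D$ can be numbered first, so the
theorem is proved.\qed

\subsection{Frobenius secants}
We now bound the defect of a nonlinear variety from below. As in the method of
St\"ohr and Voloch \cite{SV}, rational points are counted among the solutions
of equations involving the Frobenius map. We choose these equations so that
they also have two unwanted solutions of high multiplicity.

\begin{prop}\label{prop:secant}
Let $Y\subseteq\P^n$ be an irreducible variety of dimension $d\geq1$, defined
over $\F_q$, whose linear span has dimension at least $d+2$. Then
$\lambda(Y)\geq2q^d$.
\end{prop}

\begin{proof}
Let $\delta$ be the degree of $Y$, let $\widehat Y\subseteq K^{n+1}$ be its
affine cone, and let $Y^\circ$ be the set of its non rational points. For
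$x\in Y^\circ$, let $\ell_x$ be the line through $x$ and $x^{(q)}$. The set
$$I=\{(x,p)\mid x\in Y^\circ,\ p\in\ell_x\}$$
is irreducible of dimension $d+1$. Let $\phi:I\to\P^n$ be the second projection
and $S$ the closure of its image. Then $S$ is irreducible and contains $Y$.

\smallskip
\emph{Step 1: $\dim S=d+1$.} Otherwise $S=Y$, and the map
$v\mapsto v^{(q)}+av$ sends $\widehat Y$ into itself for every $a\in K$. Its
differential is multiplication by $a$. Hence the Zariski tangent spaces of
$\widehat Y$ satisfy $T_v\subseteq T_{v^{(q)}+av}$ for $a\neq0$. This is a
closed condition on $a$, so $T_v\subseteq T_{v^{(q)}}=(T_v)^{(q)}$. These two
spaces have the same dimension, so they are equal and $T_v$ is defined over
$\F_q$. If $v$ is a smooth point, then $T_v$ has dimension $d+1$ and contains
$v$. The smooth locus of $Y$ is thus covered by the finitely many $d$--flats of
$\P^n$. So $Y$ is a flat, a contradiction.

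\smallskip
\emph{Step 2: choice of a secant line.} As $\dim I=\dim S$, the points with an
infinite fibre under $\phi$ lie in a closed set $T$ of dimension at most $d-1$.
We enlarge $T$ so that it contains the rational points of $Y$. We claim that
some line $\ell$ through two distinct points $y_1,y_2\in Y$ satisfies
$\ell\nsubseteq S$ and $\ell\cap T=\emptyset$.

Call $y$ a vertex of a variety if that variety is a cone with vertex $y$. The
vertices form a linear subvariety, possibly empty. Since $Y$ lies in no linear
variety of dimension $d+1$, we can choose $y_1\in Y\setminus T$ which is a
vertex of neither $Y$ nor $S$. The cone $J$ over $Y$ with vertex $y_1$ is
irreducible and differs from both $Y$ and $S$. Hence $\dim J=d+1$ and
$J\nsubseteq S$. The cone over $T$ with vertex $y_1$ has dimension at most $d$.
It does not contain $Y$, because it would then contain $J$. A general point
$y_2\in Y$ therefore has the required properties.

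\smallskip
\emph{Step 3: a finite intersection.} The cone
$\widetilde Y=\{(v:z)\in\P^{n+1}\mid v\in\widehat Y\}$ has dimension $d+1$ and
degree $\delta$. For each linear form $\xi$ over $K$ vanishing on $\ell$,
consider the form of degree $q$
$$G_\xi(v,z)=\xi\bigl(v^{(q)}-z^{q-1}v\bigr).$$
The common zeros of these forms on $\widetilde Y$ are the following.
\begin{itemize}
\item The vertex $O=(0:1)$.
\item Exactly $q-1$ points above each rational point of $Y$. Indeed, if we
normalise $v^{(q)}=v$, the condition is $z^{q-1}=1$, because $\ell$ contains no
rational point of $Y$.
\item Finitely many points above $Y^\circ$. Indeed, if $v$ represents
$x\in Y^\circ$, then $v^{(q)}-z^{q-1}v$ must represent a point
$p\in\ell_x\cap\ell$. By Step 2 there are finitely many such pairs $(x,p)$.
Once $v$ is fixed, $p$ determines $z^{q-1}$.
\end{itemize}
The common zero set is thus finite. We can therefore choose successively $d+1$
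of the forms $G_\xi$ which cut $\widetilde Y$ in a finite set. By B\'ezout's
theorem \cite[\S7.1 and \S8.4]{Fulton}, the Hilbert--Samuel multiplicities of
the ideals that they generate, in the local rings of $\widetilde Y$ at the
points of this set, add up to $\delta q^{d+1}$.

\smallskip
\emph{Step 4: the multiplicities.} Recall that a smaller ideal has a larger or
equal multiplicity, and that an ideal has the same multiplicity as any of its
reductions \cite[\S14]{Matsumura}. The point $O$ contributes at least the
multiplicity of $\widetilde Y$ at its vertex, which is $\delta$.

For $i=1,2$, let $x_i\in Y$ be the point with $x_i^{(q)}=y_i$. Represent it by
a vector $v_i$ with one coordinate equal to $1$, and work in the corresponding
affine chart. There, $\widetilde Y$ is the product of a chart of $Y$ with the
$z$--line. Since $\xi(v_i^{(q)})=0$, we have
$$G_\xi=\xi\bigl((v-v_i)^{(q)}\bigr)-z^{q-1}\xi(v)\in(\mathfrak m^q,z^{q-1}),$$
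where $\mathfrak m$ is the maximal ideal of $Y$ at $x_i$. Let $f_1,\ldots,f_d$
generate a reduction of $\mathfrak m$. Then $(f_1^q,\ldots,f_d^q,z^{q-1})$ is a
reduction of $(\mathfrak m^q,z^{q-1})$, and its multiplicity is $q^d(q-1)$
times that of $(f_1,\ldots,f_d,z)$. So each of the two points $(v_i:0)$
contributes at least $q^d(q-1)$. Altogether,
$$\delta q^{d+1}\geq\delta+(q-1)N(Y)+2(q-1)q^d,$$
that is, $N(Y)\leq\delta\pi_d-2q^d$.
\end{proof}

\begin{cor}\label{cor:gap}
Let $Y$ be an irreducible variety of dimension $d$ and degree $\delta$, defined
over $\F_q$, which is not a flat. Then
$$\lambda(Y)\geq q^d+\min(\delta-1,q)\,\pi_{d-2}.$$
In particular $\lambda(Y)\geq q^d$, and $\lambda(Y)<\pi_d-1$ implies
$\delta\leq q$.
\end{cor}

\begin{proof}
We have $d\geq1$ and $\delta\geq2$. Put $\mu=\min(\delta-1,q)$ and note that
$q^d+q\pi_{d-2}=\pi_d-1<2q^d$. By Proposition~\ref{prop:secant}, we may assume
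that the span of $Y$, which is a flat, has dimension $d+1$. Let $C$ be a
maximal flat of $Y$ and $t\leq d-1$ its dimension. Theorem~\ref{thm:flat}(ii),
applied in the span, gives $N(Y)\leq\pi_t+(\delta-1)(\pi_d-\pi_{t-1})$. As
$\pi_t\leq q\pi_{t-1}+1$, we obtain
$$\lambda(Y)\geq\pi_d-1-(q-\mu)\pi_{t-1}
\geq\pi_d-1-(q-\mu)\pi_{d-2}=q^d+\mu\pi_{d-2}.\qedhere$$
\end{proof}

For hypersurfaces of degree at most $q+1$, this is the elementary bound of
Homma and Kim \cite{HK1}.

\subsection{Proof of Theorem~\ref{thm:equality}}
By (\ref{eq:w}) we have $q^cw_c(D)\leq w_c(n)$. So the right hand side of
(\ref{eq:main}) is at most $\pi_D+(q^c-1)w_c(D)<\pi_n$, and equality forces
$X_1$ to be a flat. We may thus assume that it is one. Then
$$N(X)\leq\pi_D+\sum_{i\geq2}N(X_i\setminus X_1)
\leq\pi_D+\sum_{i\geq2}\delta_iw_c(d_i).$$
Hence (\ref{eq:main}) is an equality if and only if, for $i\geq2$, the sets of
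rational points of the $X_i\setminus X_1$ are pairwise disjoint and have
$\delta_iw_c(d_i)$ elements. When the $X_i$ are flats, these are the conditions
of the statement.

It remains to show that equality forces $X_i$ to be a flat for $i\geq2$.
Conjugate components have the same rational points, and the above sets are
nonempty and disjoint. So $X_i$ is defined over $\F_q$. Suppose that it is not
a flat. Then $d_i\geq1$ and
$$\lambda(X_i)\leq\delta_i\pi_{d_i-c}\leq(q^c-1)\pi_{d_i-c}<\pi_{d_i}-1.$$
By Corollary~\ref{cor:gap}, $\delta_i\leq q$. Thus $\lambda(X_i)$ is at most
$(q-1)\pi_{d_i-1}$ if $c=1$, and at most $q\pi_{d_i-2}$ if $c\geq2$. Both
numbers are smaller than $q^{d_i}$, which contradicts the same corollary.\qed

\section{Can one do better?}\label{sec:optimal}

\subsection{Arrangements attaining the bound}
We use a classical construction from the theory of partial spreads; see
\cite{Beutelspacher,HKK}.

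\begin{lem}\label{lem:split}
Let $L\subset M$ be flats, with $L$ of codimension $a\geq1$ in $M$, and let
$a\leq b\leq\dim L+1$. There are $q^b$ flats $M_\alpha$ of codimension $b$ in
$M$ such that $M_\alpha\cap L$ has codimension $a$ in $M_\alpha$, and such that
each rational point of $M\setminus L$ lies in exactly one of them. If $a=b$,
they meet $L$ and one another in one and the same flat.
\end{lem}

\begin{proof}
Write the $\F_q$--vector space underlying $M$ as $W\oplus\F_{q^b}\oplus V$.
Here $W$ is an $a$--dimensional subspace of $\F_{q^b}$, and $L$ corresponds to
the last two summands. For $\alpha\in\F_{q^b}$, take
$M_\alpha=\{(w,\alpha w,v)\mid w\in W,\ v\in V\}$. A vector $(w,y,v)$ with
$w\neq0$ lies in $M_\alpha$ only for $\alpha=y/w$. All the intersections in the
statement correspond to $V$.
\end{proof}

The right hand side of (\ref{eq:main}) depends only on the total degree in each
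dimension. It is unchanged if a component of degree $\delta_i$ is replaced by
$\delta_i$ flats of the same dimension. The next statement shows that it is
optimal in terms of these total degrees.

\begin{prop}\label{prop:sharp}
Let $n>D=d_1\geq\cdots\geq d_k\geq0$ and $B=\pi_D+\sum_{i\geq2}w_c(d_i)$.
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $k\leq q^c+1$;
\item $B\leq\pi_n$, $d_k\geq c-1$, and any two distinct values of the $d_i$
differ by at least $c$.
\end{enumerate}
Then there are flats $L_1,\ldots,L_k$ of dimensions $d_1,\ldots,d_k$, none
contained in another, whose union has exactly $B$ rational points.
\end{prop}

For $c=1$, condition (b) is just $B\leq\pi_n$.

\begin{proof}
(a) There are $q^c+1$ flats $M_i$ of dimension $D$, any two of which meet in
the same flat $C$ of dimension $\max(D-c,-1)$. If $c\leq D+1$, apply
Lemma~\ref{lem:split} in $\P^n$ with $a=b=c$, and add $L$ to the family. If
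$c>D+1$, apply it with $a=D+1$ and $b=c$, and add a $D$--flat contained in $L$.
Now take $L_1=M_1$. For $i\geq2$, take a $d_i$--flat $L_i\subseteq M_i$ meeting
$C$ in dimension $\max(d_i-c,-1)$.

(b) Fix a $D$--flat $L_1$. A \emph{cell} of dimension $e$ is the set of
rational points of $M\setminus L_1$, where $M$ is an $e$--flat in which
$M\cap L_1$ has codimension $c$. It has $w_c(e)$ elements. By
Lemma~\ref{lem:split}, it can be partitioned into cells of dimension $e'$
whenever $c-1\leq e'\leq e-c$. Start from the cell of dimension $n$. For
$i=2,\ldots,k$ in turn, partition the unused cells into cells of dimension
$d_i$, unless they have this dimension already, and use one of them to define
$L_i$. Since $B\leq\pi_n$, an unused cell is available at each step.
\end{proof}

\subsection{Equidimensional arrangements of large degree}\label{ss:standard}
Fix $d<n$, and let $r$ and $m$ be as in Corollary~\ref{cor:exact}. Then
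$0\leq r\leq d$ and $\pi_n=m\pi_d+\pi_{r-1}$.

Let $M$ be a flat with $\dim M\geq2d+1$, and let $L$ be a flat of codimension
$d+1$ in $M$. Lemma~\ref{lem:split}, with $b=\dim L+1$, partitions the rational
points of $M\setminus L$ into $d$--flats. Start from $\P^n$ and repeat this
inside $L$. Since $\pi_{d+r}=q^r\pi_d+\pi_{r-1}$, we obtain $m-q^r$ disjoint
$d$--flats, which cover exactly the rational points outside a $(d+r)$--flat.

If $r=0$, this partitions $\P^n(\F_q)$ into $m$ flats of dimension $d$. So
$M_q(n,d,\delta)=\min\{\pi_n,\delta\pi_d\}$, and this value is attained by
flats.

If $r\geq1$, the lemma with $a=b=r$ covers the rational points of the remaining
$(d+r)$--flat by $q^r+1$ flats of dimension $d$, any two of which meet in the
same $(d-r)$--flat. Discarding some of all these flats, we obtain:
\begin{itemize}
\item $\delta$ disjoint $d$--flats, for every $\delta\leq m+1-q^r$;
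\item for $1\leq s<q^r$, a union of $m+1-s$ flats of dimension $d$ with defect
\begin{equation}\label{eq:standard}
(q^r-s)\pi_{d-r}=\pi_d-\pi_{r-1}-s\pi_{d-r};
\end{equation}
\item $m+1$ flats of dimension $d$ covering $\P^n(\F_q)$.
\end{itemize}
The first and third families attain the bounds $\delta\pi_d$ and $\pi_n$. Only
the degrees $m+1-s$ with $1\leq s<q^r$ remain to be studied.

\subsection{The points missed by an arrangement}
For pairwise disjoint flats, part (i) of the next lemma is Beutelspacher's
averaging argument \cite{Beutelspacher}. Part (ii) is then the second moment
argument underlying the bound of Drake and Freeman \cite{DF}; see \cite{HKK}.
We need to allow overlaps.

\begin{lem}\label{lem:moments}
Let $A$ be a union of $m-u$ distinct $d$--flats, where $0\leq u<q^r-1$. Put
$$\beta=q^r-1-u,\qquad g=\frac{\beta+(q-1)\lambda(A)}{q^{d+1}}.$$
\begin{enumerate}[\rm(i)]
\item We have $N(A)\leq\pi_n-(u+1)q^d$.
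\item If $g\leq1$, then $u+g\geq\beta(1-g)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the set of rational points outside $A$. Then
$|U|=u\pi_d+\pi_{r-1}+\lambda(A)$, so that $(q-1)|U|=q^{d+1}(u+g)$.

Choose uniformly at random a linear form $\xi$ on $\F_q^{n+1}$, the zero form
included. Let $Z$ be the number of $P\in U$ with $\xi(P)\neq0$. The events
$\xi(P)\neq0$ are pairwise independent, each with probability $1-1/q$. Hence
$$\E Z=q^d(u+g),\qquad \operatorname{Var}Z=q^{d-1}(u+g).$$

For a rational point $P$ of $A$, let $\varepsilon(P)+1$ be the number of our
flats through $P$. Then $\varepsilon\geq0$ and
$\sum_P\varepsilon(P)=\lambda(A)$. Let $R$ be the sum of the $\varepsilon(P)$
with $\xi(P)\neq0$. In any flat of dimension at least $d$, the number of
rational points with $\xi\neq0$ is a multiple of $q^d$. Now $Z-R$ is this
number for $\P^n$, minus the sum of these numbers for the flats of $A$.
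Therefore
$$Z=q^d(u+z)+R,$$
where $z$ is an integer depending on $\xi$. As $\E R=(q-1)\lambda(A)/q$, we get
$\E z=\beta/q^{d+1}>0$. So $z\geq1$ for some $\xi$, and then
$|U|\geq Z\geq(u+1)q^d$. This proves (i).

Suppose that $g\leq1$. Whenever $z\geq1$, we have
$Z-\E Z\geq q^d(z-g)\geq q^d(1-g)z$, and hence
$$(Z-\E Z)^2\geq q^{2d}(1-g)^2z.$$
This last inequality is trivial when $z\leq0$. Taking expectations gives
$q^{d-1}(u+g)\geq q^{d-1}\beta(1-g)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
Let $X$ be defined over $\F_q$, of pure dimension $d$ and of degree exactly
$\delta$. Suppose that it has more rational points than every union of at most
$\delta$ flats of dimension $d$. By \S\ref{ss:standard}, we have $r\geq1$ and
$\delta=m+1-s$ with $1\leq s<q^r$. Moreover, by (\ref{eq:standard}),
\begin{equation}\label{eq:small}
\lambda(X)<\pi_d-\pi_{r-1}-s\pi_{d-r}<\pi_d-1.
\end{equation}

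Every component of $X$ is defined over $\F_q$. Otherwise, we could delete one
of two conjugate components without losing any rational point, and this would
give $\lambda(X)\geq\pi_d$. By assumption, some component is not a flat. Since
$2q^d>\pi_d$, Corollary~\ref{cor:gap} shows that there is exactly one such
component $Y$. It also shows that the degree $e$ of $Y$ satisfies
$2\leq e\leq q$, and that $\lambda(Y)\geq q^d+(e-1)\pi_{d-2}$.

The other components form a union $A$ of $m-u$ flats, where $u=s+e-1\geq2$.
From (\ref{eq:small}) and $\lambda(A)+\lambda(Y)\leq\lambda(X)$, we deduce
\begin{equation}\label{eq:budget}
\lambda(A)+(e-1)\pi_{d-2}+s\pi_{d-r}<\pi_{d-1}-\pi_{r-1}.
\end{equation}
As $s\geq1$, this excludes $r=1$. So $\pi_{d-2}\geq\pi_{d-r}$, and
(\ref{eq:budget}) gives
$$u\,\pi_{d-r}<\pi_{d-1}-\pi_{r-2}=q^{r-1}\pi_{d-r}.$$
Thus $u+1\leq q^{r-1}$ and Lemma~\ref{lem:moments} applies to $A$, with
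$\beta\geq(q-1)(u+1)$.

Multiplying (\ref{eq:budget}) by $q-1$, we get
$$q^r-u+(q-1)\lambda(A)<q^d-(e-1)q^{d-1}-sq^{d+1-r}.$$
Since $e\geq2$, it follows that
\begin{equation}\label{eq:g}
0<g<\frac1q-\frac1{q^2}-\frac s{q^r}\leq\frac14-\frac s{q^r}\cdot
\end{equation}

We claim that $\beta\geq2u+1$. For $q\geq3$, this follows from
$\beta\geq(q-1)(u+1)$. For $q=2$, we have $e=2$, and (\ref{eq:g}) gives
$s<2^{r-2}$. Hence $u=s+1\leq2^{r-2}$ and $\beta\geq3u-1\geq2u+1$. Consequently,
$$\beta(1-g)^2\geq\frac9{16}(2u+1)>u+\frac14>u+g.$$
This contradicts Lemma~\ref{lem:moments}(ii).\qed

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The case $r=0$ was treated in \S\ref{ss:standard}. Let $r=1$ and
$s=m+1-\delta$. The third term of the minimum equals
$$\pi_n-sq^d=\delta\pi_d-(q-s)\pi_{d-1}.$$
So the arrangements of \S\ref{ss:standard} attain the stated value. This value
is nondecreasing in $\delta$. By Theorem~\ref{thm:linear}, it is therefore
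enough to prove the upper bound for a union of exactly $\delta$ flats. If
$s\leq0$ or $s\geq q$, the bound is $\pi_n$ or $\delta\pi_d$. Otherwise, it is
Lemma~\ref{lem:moments}(i) with $u=s-1$.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:linear}, $M_q(n,d,\delta)=\delta\pi_d$ if and only if
$\P^n$ contains $\delta$ disjoint $d$--flats. A formula for $M_q$ valid for all
parameters would thus give the largest size of a partial spread in every
projective space. We do not obtain such a formula.
\end{rem}

\subsection{An open question in mixed dimension}
We have not determined the exact maximum for non equidimensional varieties
outside the ranges of Proposition~\ref{prop:sharp}. In particular, we do not
know whether Theorem~\ref{thm:linear} extends to them when the total degree in
each dimension is prescribed.

Here is a test case. Lemma~\ref{lem:split}, with $a=2$ and $b=3$, partitions
$\P^4(\F_q)$ into a plane and $q^3$ lines $M_\alpha$. The $q$ lines with
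$\alpha\in\F_q$ lie on the quadric surface $w\wedge y=0$ of $\P(W\oplus W)$.
So a plane, a quadric and $q^3-q$ lines cover $\P^4(\F_q)$. An extension of
Theorem~\ref{thm:linear} would require a positive answer to the following
question.

\begin{question}
Can $\P^4(\F_q)$ be covered by three planes and $q^3-q$ lines for every $q$?
\end{question}

\section*{Conclusion}
The bound suggested by unions of linear varieties holds for all projective
varieties. It is attained for total degree up to $q^{n-D}+1$, and only by unions
of linear varieties for total degree up to $q^{n-D}$. In pure dimension, linear
varieties remain extremal for all degrees, so that finding the exact maximum is
a problem of finite geometry alone.

\end{document}
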